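# Killing-Yano tensors and supersymmetries without superinvariance in Einstein and homogeneous geometries

Claude

*Autonomous unpublished manuscript*

**Abstract**

An extra supersymmetry of a spinning particle is known to come from a Killing-Yano tensor if its charge is assumed to anti-commute with the ordinary supercharge. We remove this assumption for all four-dimensional Einstein spaces except products of surfaces, pp-waves and half-flat spaces. In any dimension we remove it for asymptotically (anti-)de Sitter Einstein spaces and for irreducible compact Einstein manifolds. It cannot be removed in general: we construct compact homogeneous spaces, the smallest being $S^3\times S^3$, which have an extra supersymmetry but no Killing-Yano 2-form.

## 1 Spinning particles and their supercharges

A pseudo-classical spinning particle on a smooth connected $D$-dimensional manifold $(M,g)$ has commuting co-ordinates $x^\mu$, anti-commuting spin variables $\psi^a$, and Lagrangian

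$$L=\tfrac12 g_{\mu\nu}\dot x^\mu\dot x^\nu+\tfrac i2\eta_{ab}\psi^a\frac{D\psi^b}{D\tau}.\tag{1}$$

In terms of the covariant momentum $\Pi_\mu$, the Hamiltonian and the ordinary supercharge are

$$H=\tfrac12\Pi^2,\qquad Q=\Pi\cdot\psi,\qquad \{Q,Q\}=-2iH.\tag{2}$$

Gibbons, Rietdijk and van Holten [1, 2] studied further supersymmetries, with $\delta x^\mu=-i\epsilon f^\mu{}_a\psi^a$. These are generated by

$$Q_f=f^\mu{}_a\Pi_\mu\psi^a+\tfrac{i}{3!}c_{abc}\psi^a\psi^b\psi^c,\tag{3}$$

which is conserved precisely when

$$\nabla_af_{bc}+\nabla_bf_{ac}=0,\tag{4}$$

$$\nabla_dc_{abc}=\Theta(f)_{dabc}\equiv R_{deab}f^e{}_c+R_{debc}f^e{}_a+R_{deca}f^e{}_b.\tag{5}$$

Our conventions are $[\nabla_a,\nabla_b]v_c=R_{abc}{}^dv_d$ and $R_{ac}=R_{abc}{}^b$. The opposite sign of the curvature would only reverse $c$.

By a *supersymmetry* we mean a solution of (4) and (5). A solution of (4) alone is called an *f-symbol*. Equation (4) says that the vector $f(\dot x)^b=\dot x^af_a{}^b$ is parallel along every geodesic.

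## 2 Superinvariance

The main theorem of [1, 2] concerns *superinvariant* charges, those with $\{Q,Q_f\}=0$. Their $f$ is anti-symmetric, and hence a Killing-Yano tensor. Conversely, each Killing-Yano tensor $Y$ gives such a charge $Q_Y$, with $c=-2\nabla Y$. Throughout, Killing-Yano tensors have rank two.

The extension to forms of higher rank [3] keeps the superinvariance hypothesis. The classifications of first-order symmetry operators of the Dirac equation [4, 5, 6] assume quantum versions of it.

Much less is known without the hypothesis. The symmetric part of an f-symbol is a Killing tensor [1]. The equation has been studied for generalized Taub-NUT metrics [7]. Solutions with a symmetric part were found in static Robertson-Walker spaces [8], where they are products of a Killing vector with a covariantly constant vector. The f-symbols also belong to the generalized Killing tensors of [9, 10]. We know of no published result which decides, for a general class of solutions of the field equations, whether they give further supersymmetries.

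Write $f=S+A$, with $S$ symmetric and $A$ anti-symmetric. Call a supersymmetry *standard* if

$$Q_f=\lambda Q+Q_Y\tag{6}$$

for a constant $\lambda$ and a Killing-Yano tensor $Y$. For an Einstein space we put $R_{ab}=(D-1)kg_{ab}$ and denote the Weyl tensor by $C$. We prove the following, with no assumption on $\{Q,Q_f\}$.

**A.** *On a four-dimensional Einstein space of Lorentzian or Riemannian signature every supersymmetry is standard, apart from two cases.*

1. *$k\ne0$ and $M$ is locally a product of two surfaces. Here $S$ is still covariantly constant.*
2. *$k=0$ and, near each point of an open dense set, $M$ is a pp-wave (Lorentzian) or half-flat (Riemannian). Flat space is included.*

**B.** *For each $D\ge4$ there is a homogeneous scalar polynomial $\chi(k,C)$, with $\chi(k,0)$ a power of $k$, such that every supersymmetry of an Einstein space of any signature is standard if $\chi\ne0$ at one point. This applies in particular to Einstein spaces with an asymptotically (anti-)de Sitter region.*

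**C.** *On a compact Riemannian Einstein manifold every f-symbol is the sum of a Killing-Yano tensor and a covariantly constant symmetric tensor.*

**D.** *For every compact simple Lie group $G$, the manifold $G\times G$ has a one-parameter family of locally irreducible homogeneous metrics which possess a supersymmetry with $\nabla S\neq0$, but no non-zero Killing-Yano tensor, even locally.*

Section 7 shows that none of the exceptions in A can be omitted.

## 3 The f-symbols

By (4), $\nabla_af_{bc}$ is anti-symmetric in $a,b$. Split it as $\theta_{abc}+U_{abc}$, where $\theta$ is a 3-form and $U_{[abc]}=0$, and put $h=S^a{}_a$. Symmetrizing and contracting gives

$$\nabla_aS_{bc}=U_{a(bc)},\quad U_{abc}=\tfrac43\nabla_{[a}S_{b]c},\quad U_{ab}{}^b=\nabla_ah,\quad \nabla^aS_{ab}=-\tfrac12\nabla_bh.\tag{7}$$

Thus $S$ is a Killing tensor, and it is covariantly constant exactly when $U=0$.

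A Killing tensor which vanishes on an open set vanishes on $M$. Indeed, its value on the tangent of a geodesic is conserved. From each point of a convex neighbourhood meeting the set, an open cone of geodesics enters the set, so the tensor vanishes on that neighbourhood. Connectedness does the rest. Therefore $S=\lambda g$ everywhere as soon as this holds on an open set.

As for a Killing vector, the Ricci identities for the three cyclic orders of $d,a,b$ determine the second derivatives:

$$\nabla_d\nabla_af_{bc}=-R_{abd}{}^ef_{ec}+\tfrac12\left(R_{dac}{}^ef_{be}-R_{abc}{}^ef_{de}+R_{bdc}{}^ef_{ae}\right).\tag{8}$$

Anti-symmetrize over $a,b,c$ and use $R_{d[ac]}{}^e=-\frac12R_{acd}{}^e$. The result is $\nabla\theta=-\frac16\Theta(S)-\frac12\Theta(A)$. In terms of the 3-form $B=\frac32(c+2\theta)$, equation (5) is therefore equivalent to

$$\nabla_dB_{abc}=\Theta(S)_{dabc}.\tag{9}$$

If $S$ is covariantly constant, then $A$ is a Killing-Yano tensor. Also $S$ commutes with the curvature, so $\Theta(S)=0$ by the cyclic identity. In that case $Q_f$ is the sum of three separately conserved terms: $Q_A$, $S^\mu{}_a\Pi_\mu\psi^a$, and a cubic term with the covariantly constant coefficient $\frac23B$. A supersymmetry is standard exactly when $S=\lambda g$ and $B=0$.

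Next contract (8) over $b,c$. The terms containing $A$ and the uncontracted Riemann tensor cancel, leaving

$$\nabla_a\nabla_bh=-R_{acbd}S^{cd}+R_{(a}{}^cf_{b)c},\qquad\text{whence}\quad\Box h=0.\tag{10}$$

The Killing equation gives $\Box S_{ab}=-2\nabla^c\nabla_{(a}S_{b)c}$, and the Ricci identity gives

$$\nabla^c\nabla_aS_{bc}=-\tfrac12\nabla_a\nabla_bh+R_a{}^cS_{bc}-R_{acbd}S^{cd}.$$

Eliminating the Riemann tensor with (10), we find

$$\Box S_{ab}=-\nabla_a\nabla_bh+2R_{(a}{}^cA_{b)c}.\tag{11}$$

On a compact Riemannian manifold the harmonic function $h$ is constant. Bochner's integration by parts then turns (11) into

$$\int_M|\nabla S|^2=-2\int_MS^{ab}R_a{}^cA_{bc}.\tag{12}$$

The right-hand side vanishes whenever the Ricci tensor commutes with $S$ or with $A$, and in particular for an Einstein metric. This proves C. If the holonomy is irreducible, it follows that every supersymmetry is standard up to a covariantly constant 3-form.

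## 4 Einstein spaces

From here to the end of section 6 we have

$$R_{abcd}=C_{abcd}+k(g_{ac}g_{bd}-g_{ad}g_{bc}),\qquad S=\sigma+\frac hDg,\tag{13}$$

with $\sigma$ trace-free. Put $(\mathring C\sigma)_{ab}=C_{acbd}\sigma^{cd}$. Equations (9)–(11) become

$$\nabla\nabla h=(Dk-\mathring C)\sigma,\qquad \nabla_dB_{abc}=C_{deab}\sigma^e{}_c+C_{debc}\sigma^e{}_a+C_{deca}\sigma^e{}_b,\tag{14}$$

$$\Box S_{ab}=-\nabla_a\nabla_bh,\qquad\nabla^c\nabla_aS_{bc}=\tfrac12\nabla_a\nabla_bh.\tag{15}$$

The integrability conditions of the two equations (14) contain the same derivative of the Weyl tensor. Eliminating it yields a purely algebraic constraint.

Let $\simeq$ denote equality up to universal contractions of $C$ with $U$ or $B$. By (7), this includes contractions of $C$ with $\nabla\sigma$ and $\nabla h$. Take the curl of the first equation (14) and use the Bianchi identity:

$$2k\,g_{c[a}\nabla_{b]}h\simeq\sigma^{de}\nabla_dC_{abce}+2Dk\nabla_{[a}\sigma_{b]c}.$$

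By (7), $2D\nabla_{[a}\sigma_{b]c}=\frac32DU_{abc}+2g_{c[a}\nabla_{b]}h$. Hence

$$\sigma^{de}\nabla_dC_{abce}\simeq-\tfrac32DkU_{abc}.\tag{16}$$

The second equation (14) implies $\nabla^dB_{abd}=0$. The Ricci identity therefore gives $\nabla^d\nabla_cB_{abd}\simeq(D-3)kB_{abc}$. Evaluating the same expression from (14), with $\nabla^dC_{abcd}=0$, we obtain

$$\sigma^{de}\nabla_dC_{abce}\simeq(D-3)kB_{abc}.\tag{17}$$

Comparison of (16) and (17) shows that

$$k\left(\tfrac32D\,U+(D-3)B\right)=\mathcal L_C(U,B),\tag{18}$$

where $\mathcal L_C$ is linear in $(U,B)$ and depends linearly on $C$.

The tensors $U$ and $B$ range over complementary subspaces of $\Lambda^2\otimes T^*$. So (18) says that $U+B$ lies in the kernel of an endomorphism $\mathcal M(k,C)$ of this space. Define $\chi$ to be $\det\mathcal M$ times the determinant of $Dk-\mathring C$ on trace-free symmetric tensors. For $D\ge4$ it can be normalized so that $\chi(k,0)$ is a power of $k$.

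Suppose $\chi\ne0$ at a point. On a neighbourhood of that point $U=B=0$, so $h$ is constant there, and (14) gives $\sigma=0$. By section 3, $S=\lambda g$ on $M$. Then $B$ is covariantly constant, so it too vanishes on $M$.

Finally, let $k\neq0$ and $g=\Omega^{-2}\hat g$, with $\hat g$ of class $C^2$ up to a piece of boundary $\Omega=0$. In rescaled orthonormal frames of $\hat g$ the components of $C$ are $O(\Omega^2)$. Thus $\chi\neq0$ near that boundary. This proves B.

## 5 Four dimensions

Let $D=4$ and choose a local orientation. Let $\varepsilon$ be the volume form, multiplied by $i$ in Lorentzian signature. The duality operator $\star$ on 2-forms then has eigenvalues $\pm1$, with eigenspaces $\Lambda^\pm$.

We use the following standard facts [11, 12]. The tensors $C^\pm=\frac12(C\pm\star C)$ obey the Bianchi identity separately. They define trace-free endomorphisms $W^\pm$ of $\Lambda^\pm$. Trace-free symmetric tensors form $\Lambda^+\otimes\Lambda^-$, and

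$$C^\pm_{acbd}\sigma^{cd}=(W^\pm\sigma)_{ab},\qquad C^\pm_{acde}C^\pm_b{}^{cde}=I^\pm g_{ab},\qquad I^\pm=\operatorname{tr}(W^\pm)^2,\tag{19}$$

where $W^\pm$ acts on its own factor.

In Lorentzian signature we also need two facts about null congruences in Einstein spaces [11]. The Goldberg-Sachs theorem says that, for $C\neq0$, a null congruence is geodesic and shear-free exactly when it is a repeated principal direction. Raychaudhuri's equation says that a non-expanding null geodesic congruence is shear-free exactly when it is twist-free.

Decompose

$$U_{abc}=U^+_{abc}+U^-_{abc}+\tfrac13(g_{bc}\nabla_ah-g_{ac}\nabla_bh).$$

Here $U^\pm$ are trace-free and (anti-)self-dual in $a,b$, of spin $(\frac32,\frac12)$ and $(\frac12,\frac32)$. Put $\eta_a=\frac16\varepsilon_{abcd}B^{bcd}$. The second equation (14) reads $\nabla\eta=(W^+-W^-)\sigma$. The 1-forms $v^\pm=\frac12(-\nabla h\pm\eta)$ therefore obey

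$$\nabla v^\pm=P^\pm\sigma,\qquad P^\pm\equiv W^\pm-2k.\tag{20}$$

They are closed and divergence-free. They are real in Riemannian signature, and complex conjugates of each other in Lorentzian signature.

We now derive three identities from (20):

$$3kU^\pm_{abc}=-C^\pm_{abc}{}^dv^\mp_d,\tag{21}$$

$$(I^\pm-6k^2)\,v^\mp=18k^2v^\pm,\tag{22}$$

$$P^\pm\nabla v^\mp=0.\tag{23}$$

One sign suffices in each case, since reversing the orientation exchanges the two.

The curl of (20) is

$$R_{abc}{}^dv^+_d=-\sigma^{de}\nabla_dC^+_{abce}+C^+_{bdce}\nabla_a\sigma^{de}-C^+_{adce}\nabla_b\sigma^{de}-4k\nabla_{[a}\sigma_{b]c}.\tag{24}$$

Take the part of spin $(\frac12,\frac32)$. The first term on the right is self-dual in $a,b$ and does not contribute. Nor do the next two: $C^+$ has spin $(2,0)$, while $\nabla\sigma$ contains only $(\frac32,\frac12)$, $(\frac12,\frac32)$ and $(\frac12,\frac12)$. What remains is $C^-_{abc}{}^dv_d^+=-3kU^-_{abc}$, which is (21).

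For (22), take the divergence of (20). We have $\nabla^a\nabla_av^+_c=3kv_c^+$, and (7) gives $\nabla^a\sigma_{ac}=\frac34(v^++v^-)_c$. Hence

$$\tfrac34C^+_{abce}U^{+abe}=\tfrac32k\,(3v^++v^-)_c.$$

Multiply by $k$ and use (21) and (19). The left-hand side becomes $\frac14I^+v_c^-$, and (22) follows.

For (23), equations (7) and (15) give $\nabla^aU_{abc}=-\nabla_b\nabla_ch$. Removing the trace part of $U$, we get

$$\nabla^a(U^++U^-)_{abc}=-\tfrac23\nabla_b\nabla_ch.$$

The dual of the trace part is divergence-free, so the Ricci identity gives

$$\nabla^a(U^+-U^-)_{abc}=\tfrac23\varepsilon_{ab}{}^{de}\nabla^a\nabla_dS_{ec}=-\tfrac23(\star C)_{bdce}\sigma^{de}=-\tfrac23\nabla_b\eta_c.$$

Adding these yields $\nabla^aU^+_{abc}=\frac23\nabla_bv^-_c$. The divergence of (21) is then $2k\nabla v^-=W^+\nabla v^-$, which is (23).

We next show that $v^\pm=0$ when $k\ne0$. Suppose otherwise. By (22), on some connected open set both are non-zero and

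$$v^+=\zeta v^-,\qquad 18k^2\zeta=I^+-6k^2,\qquad\zeta\neq0.\tag{25}$$

There are no covariantly constant vectors when $k\neq0$. After shrinking the set we may thus assume that $N\equiv\nabla v^-\ne0$. By (23), $2k$ is an eigenvalue of $W^+$.

First, $\zeta$ is constant. Since $v^\pm$ are closed and divergence-free, $d\zeta$ is both proportional and orthogonal to $v^-$. In Riemannian signature this forces $d\zeta=0$. In Lorentzian signature $\zeta=e^{i\vartheta}$ with $\vartheta$ real. Where $d\vartheta\ne0$ it is null, and $v^-$ is a function of $\vartheta$ times $d\vartheta$, so $\Box\vartheta=0$. The congruence of $d\vartheta$ is then geodesic, twist-free and non-expanding, hence shear-free. By the Goldberg-Sachs theorem $W^+$ has a repeated eigenvalue. Its spectrum is $(2k,-k,-k)$ or $(2k,2k,-4k)$, so $I^+$ is locally constant. By (25) so is $\zeta$, a contradiction.

With $\zeta$ constant, (20) and (23) read

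$$P^+\sigma=\zeta N,\qquad P^-\sigma=N,\qquad P^\pm N=0.$$

So $W^\pm$ have a non-trivial Jordan block with eigenvalue $2k$. This is impossible in Riemannian signature.

In Lorentzian signature it means Petrov type II, with spectrum $(2k,2k,-4k)$. The kernels of $P^\pm$ are spanned by the null bivectors of the repeated principal direction $l$, so $N_{ab}=\nu l_al_b$. Moreover the curvature operator on bivectors, $k+W^++W^-$, has eigenvalues $\pm3k$ and is invertible.

Contract the Ricci identity for $v^-$ with $l$. This gives $R_{abcd}l^cv^{-d}=0$, so $v^-$ is proportional to $l$. Then $\nabla_av^-_b$ is proportional to $v^-_av^-_b$. The Ricci identity now gives $R_{abcd}z^cv^{-d}=0$ for every $z$ orthogonal to $v^-$, which contradicts invertibility.

Hence $v^\pm=0$ on $M$. This gives $dh=0$ and $B=0$, and (21) gives $U=0$. So $\sigma$ is covariantly constant.

Suppose $\sigma\neq0$. If it were nilpotent, its last non-zero power would be $\pm l\otimes l$ with $l$ covariantly constant, which is excluded. Thus $\sigma$ has distinct eigenvalues, and $M$ is locally a product. A one-dimensional factor is excluded for the same reason, so both factors are surfaces. This proves A for $k\ne0$.

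## 6 Vacuum solutions

Now let $k=0$ and suppose that $S$ is not a constant multiple of $g$. If $\sigma$ vanished on a connected open set, the Killing equation would make $h$ constant there, and section 3 would give $S=\lambda g$. Hence $\sigma\neq0$ on an open dense set.

Consider first Riemannian signature, and suppose that $W^+$ and $W^-$ are both non-zero on an open set. Then (22) gives $v^\pm=0$, so $h$ is locally constant and $W^\pm\sigma=0$. The kernels of $W^\pm$ have dimension at most one. Therefore $\sigma$ has two double eigenvalues $\pm\mu$.

An eigenvalue of a Killing tensor is constant along its own eigenvectors, so $\mu$ is locally constant. Since $\Box\sigma=0$ by (15), we get $|\nabla\sigma|^2=\frac12\Box|\sigma|^2=0$. The metric is then locally a Ricci-flat product of surfaces, hence flat, a contradiction. So at each point $W^+=0$ or $W^-=0$, as A asserts.

In Lorentzian signature we show that every open set contains an open subset with a covariantly constant null vector, that is, a pp-wave. We shrink the set freely. We may assume that $\sigma\neq0$, that $C\ne0$ has constant Petrov type, and that $v^+$ vanishes either nowhere or identically. Let $\Psi$ be the Weyl spinor.

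*The case $v^+\neq0$.* Equation (21) reads $\bar\Psi_{A'B'C'D'}v^{+D'}_A=0$. So the type is N, with $\Psi_{ABCD}\propto o_Ao_Bo_Co_D$, and $v^+_{AA'}=\alpha_A\bar o_{A'}$. Equation (20) takes the form

$$\nabla_{AA'}(\alpha_B\bar o_{B'})=o_Ao_B\,t_{A'B'}.$$

Where $\alpha_Bo^B\ne0$, contraction with $o^B\bar o^{B'}$ gives $\bar o^{B'}\nabla_a\bar o_{B'}=0$. On an open set where $\alpha$ is proportional to $o$, contraction with $o^B$ gives the conjugate equation. In both cases $\nabla_ao_B=\omega_ao_B$.

Since $\Psi_{ABCD}o^D=0$, the spinor Ricci identity gives $d\omega=0$. A multiple of $o$ is therefore covariantly constant, and we have a pp-wave.

*The case $v^+=0$.* Now $h$ is constant. So $\sigma$ is a trace-free, divergence-free Killing tensor lying in $\ker W^+\otimes\ker W^-$. In types II and D these kernels are zero.

In type I a non-zero kernel is spanned by a non-null bivector. Then $\sigma$ has eigenvalues $\pm\mu\neq0$ on two planes, spanned by the pairs $(l,n)$ and $(m,\bar m)$ of a null tetrad. For a null field $X$ in one complexified plane and a field $Z$ in the other, the Killing equation gives

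$$0=2(\nabla_X\sigma)(X,Z)+(\nabla_Z\sigma)(X,X)=\pm4\mu\,g(\nabla_XX,Z).$$

Taking $(X,Z)=(l,m)$ and $(m,l)$ shows that $l$ is geodesic and shear-free. This contradicts the Goldberg-Sachs theorem.

In types III and N, let $l=o\bar o$ be the repeated principal direction. The kernel of $W^+$ is spanned by $o_Ao_B$ in type III, and consists of all $o_{(A}\beta_{B)}$ in type N. Hence

$$\sigma_{ab}=l_{(a}w_{b)}-\varphi g_{ab},\qquad\varphi=\tfrac14l\cdot w,\tag{26}$$

where $w$ is real, and is proportional to $l$ in type III.

Suppose $w$ is proportional to $l$. After rescaling, $\sigma=\pm l\otimes l$, so $l$ is a null Killing vector. The 2-form $\nabla_al_b$ annihilates $l$. It also has zero norm, because $\Box l=0$. Its spinor is therefore $\phi\,o_Ao_B$.

The second-derivative identity for a Killing vector makes $\nabla_{CC'}(\phi\,o_Ao_B)$ proportional to $\Psi_{ABCD}o^D\bar o_{C'}$. Contracting with $o^B$ gives $\phi\,o^B\nabla_ao_B=0$. Where $\phi\neq0$ we would have $\nabla_al_b=\omega_al_b$, which cannot be a non-zero 2-form. So $\phi=0$, and $l$ is covariantly constant.

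There remains type N with $w$ nowhere proportional to $l$. Parametrize the shear-free geodesic congruence $l$ affinely, and put $\nabla\cdot l=2\rho$. Then $p^ap^b\nabla_al_b=\rho\,p^2$ for $p\perp l$. The Killing equation for (26), evaluated on such $p$, gives

$$p\cdot\nabla\varphi=\rho\,w\cdot p\qquad(p\perp l).$$

In particular $l\cdot\nabla\varphi=4\rho\varphi$. On the other hand, $l^b\nabla^a\sigma_{ab}=0$ gives $l\cdot\nabla\varphi=-4\rho\varphi$. If $\rho\ne0$ on an open set, then $\varphi=0$ there and $w$ is proportional to $l$, contrary to assumption.

Thus $l$ is non-expanding, hence twist-free, and $\varphi$ is constant along $l^\perp$. By Kundt's classification ([13]; [11], chapter 31), a type N vacuum metric with such a congruence is locally either a pp-wave or of the form

$$ds^2=dx^2+dy^2+x^2\left(2\,du\,dr+F\,du^2\right),\qquad F=r^2+F_0(u,x,y),\tag{27}$$

with $l$ along $\partial_r$. The co-ordinate $v$ of [11] is $-x^2r$.

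To exclude (27), take $l=\partial_r$. Then $\varphi=\varphi(u)$ and $w^u=4\varphi/x^2$. The geodesic Hamiltonian is

$$\tfrac12p^2=\tfrac12(p_x^2+p_y^2)+x^{-2}\left(p_up_r-\tfrac12Fp_r^2\right),$$

so $\dot u=p_r/x^2$ and $\dot p_r=rp_r^2/x^2$. Conservation of $p_r\,w\cdot p-\varphi p^2$ is equivalent to

$$x^2\frac{d}{d\tau}(w\cdot p)+rp_r\,w\cdot p=\varphi'p^2.\tag{28}$$

Let $i,j$ run over $x,y$. The coefficients of $p_ip_j$ and $p_up_i$ give

$$x^2\partial_{(i}w_{j)}=\varphi'\delta_{ij},\qquad\partial_rw^i=-x^2\partial_iw^u.$$

Hence $\partial_r\partial_xw^x=0$, while $\partial_rw^x=8\varphi/x$. It follows that $\varphi=0$. Thus $w^u=0$, $\partial_rw^i=0$ and $\partial_xw^x=0$. The coefficients of $p_up_r$ and $p_rp_i$ now give

$$\partial_rw^r=-2w^x/x,\qquad x^2\partial_iw^r+\partial_uw^i+rw^i=0.$$

Differentiating the second equation in $r$ yields $w^i=2x^2\partial_i(w^x/x)$. For $i=x$ this says $w^x=-2w^x$. So $w^x=0$, and then $w^y=0$ and $\partial_rw^r=0$. Finally, the coefficient of $p_r^2$ gives $\partial_uw^r+2rw^r=0$, whence $w^r=0$. This contradicts $\sigma\neq0$.

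Outside the exceptions listed in A we have thus shown that $S=\lambda g$. The vector $\eta$ is then covariantly constant. If it were non-zero, $M$ would be a pp-wave ($\eta$ null) or flat ($\eta$ non-null). So $B=0$, and the proof of A is complete.

## 7 Examples

We first show that each exception in A occurs. On a product of surfaces, the metric of one factor is a covariantly constant solution $f$ of (4) and (5), with $c=0$. On a pp-wave the same is true of $l\otimes l$.

For the half-flat case take Taub-NUT space. It has covariantly constant complex structures $J$ and a further Killing-Yano tensor $Y$ [14, 2]. The bracket of $Q_Y$ with the conserved quantity $J_{ab}\psi^a\psi^b$ is a charge of the form (3), with $f$ proportional to $JY$. Its symmetric part is one of the Runge-Lenz Killing tensors, so this charge is not standard.

We now prove D, using the Ledger-Obata spaces [15]

$$M=G^3/\operatorname{diag}G\cong G\times G.$$

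Let $\langle\,,\rangle$ be minus the Killing form of $\mathfrak g$. Write the Lie algebra of $G^3$ as $\mathfrak g\otimes\mathbb R^3$, where $\mathbb R^3$ carries the componentwise product.

Fix $s<1$ and put $\kappa=1-s$. Give $\mathbb R^3$ the diagonal inner product $(\,,)$ with weights $(1,1,2/\kappa)/(2+2\kappa)$. The vectors

$$e_1=\sqrt{1+\kappa}\,(1,-1,0),\qquad e_2=(1,1,-\kappa)$$

are orthonormal and span the orthogonal complement $E$ of $\mathbf 1=(1,1,1)$. Also $(\mathbf 1,\mathbf 1)=1/\kappa$. For $w,w'\in E$ one has $ww'=w*w'+\kappa(w,w')\mathbf 1$, where

$$e_1*e_1=e_2,\qquad e_1*e_2=e_1,\qquad e_2*e_2=s\,e_2.\tag{29}$$

The isotropy algebra is $\mathfrak h=\mathfrak g\otimes\mathbf 1$. The tangent space is $\mathfrak m=\mathfrak g\otimes E=V_1\oplus V_2$, with $V_i=\mathfrak g\otimes e_i$. The product of the two inner products defines a naturally reductive metric.

By [16], chapter X, its Levi-Civita connection is $\nabla=\bar\nabla+T$. Here $\bar\nabla$ annihilates all invariant tensors, and

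$$T_{x\otimes w}(x'\otimes w')=\tfrac12[x,x']\otimes(w*w').$$

The curvature endomorphism is $[T_X,T_{X'}]-T_{[X,X']_{\mathfrak m}}-\operatorname{ad}_{[X,X']_{\mathfrak h}}$.

Take $X_j=x_j\otimes w_j$ for $j=0,\dots,3$, and put

$$\rho_1=\langle[x_0,x_1],[x_2,x_3]\rangle,\qquad n_1=(w_0,w_1)(w_2,w_3),\qquad\Sigma=(w_0w_1,w_2w_3).$$

Define $\rho_2,\rho_3,n_2,n_3$ by cyclic permutation of $1,2,3$. The form $\Sigma$ is totally symmetric. Its non-zero components are $\Sigma_{1111}=1+\kappa$, $\Sigma_{1122}=1$ and $\Sigma_{2222}=s^2+\kappa$.

Using the Jacobi identity $\rho_1+\rho_2+\rho_3=0$ and the relation $(w_0*w_1,w_2*w_3)=\Sigma-\kappa n_1$, we obtain, in the convention of section 1,

$$4R(X_0,X_1,X_2,X_3)=\rho_1(\Sigma+2\kappa n_1)-\kappa\rho_2n_2-\kappa\rho_3n_3.\tag{30}$$

The Ricci tensor has eigenvalue $\frac14(6-4s)$ on $V_1$ and $\frac14(s^2-4s+5)$ on $V_2$. The difference is $\frac14(1-s^2)$.

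Define the invariant tensor $f$ by

$$f(x\otimes e_1)=x\otimes e_2,\qquad f(x\otimes e_2)=s\,x\otimes e_1.\tag{31}$$

For $X=x\otimes e_1+x'\otimes e_2$, equation (29) gives

$$(\nabla_Xf)X=T_XfX=\tfrac12[x,x']\otimes(s\,e_1*e_1-e_2*e_2)=0.$$

So $f$ is an f-symbol. At $s=-1$ it is the almost complex structure of the nearly Kähler metric, a known Killing-Yano tensor [17]. For $G=SU(2)$, the choice (31) was suggested by the endomorphism which Hitchin [18] associates with a 3-form in six dimensions.

It remains to solve (9). We have $S=\frac12(1+s)S_0$, where $S_0$ exchanges $e_1$ and $e_2$. From (30), $\Theta(S_0)$ is the cyclic sum over $1,2,3$ of $\frac14\rho_1t$, where

$$t=\Sigma(w_0,S_0w_1,w_2,w_3)+2\kappa(w_0,S_0w_1)(w_2,w_3)-2\kappa(w_0,w_1)(S_0w_2,w_3).$$

Consider the invariant 3-form

$$B_0(X_1,X_2,X_3)=\langle[x_1,x_2],x_3\rangle\,\beta(w_1,w_2,w_3),$$

with $\beta$ symmetric and $\beta_{112}=\beta_{222}=0$. Its derivative along $X_0$ is the cyclic sum of $-\frac12\rho_1\beta(w_0*w_1,w_2,w_3)$.

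By the Jacobi identity, $\nabla B_0=\Theta(S_0)$ holds if $t+2\beta(w_0*w_1,w_2,w_3)$ is symmetric in $w_1,w_2,w_3$. It is already symmetric in $w_2,w_3$. So we need only compare $(w_1,w_2)=(e_1,e_2)$ with $(e_2,e_1)$.

When $w_0,w_3$ are different basis vectors, both values vanish. The cases $w_0=w_3=e_1$ and $w_0=w_3=e_2$ give

$$1-2\kappa+2\beta_{122}=1+3\kappa+2\beta_{111},$$

$$s^2+3\kappa+2\beta_{122}=1-2\kappa+2s\beta_{122}.$$

These are solved by

$$\beta_{122}=\tfrac12(s-4),\qquad\beta_{111}=\tfrac12(6s-9).\tag{32}$$

Hence (31), together with $c=\frac13(1+s)B_0-2\theta$, is a supersymmetry for every $s<1$.

Now let $s\ne-1$, so that the two Ricci eigenvalues differ. We use the following observation. An endomorphism of $\mathfrak g$ which anti-commutes with every $\operatorname{ad}_x$ also commutes with every $\operatorname{ad}_{[x,x']}$. Since $\mathfrak g$ is simple, it must vanish.

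Let $Y$ be a Killing-Yano tensor on an open set. By (10) it commutes with the Ricci tensor, so $Y=Y_1\oplus Y_2$ on $V_1\oplus V_2$. The connection $\bar\nabla$ preserves this splitting. Therefore, for $X=x\otimes e_1$, $X'=x'\otimes e_1$ and $Z=z\otimes e_2$,

$$g\big((\nabla_XY)X',Z\big)=\tfrac12\big\langle[x,Y_1x']-Y_2[x,x'],\,z\big\rangle.\tag{33}$$

The left-hand side is totally anti-symmetric. Setting $x'=x$ and polarizing gives $[x,Y_1x']=[Y_1x,x']$. Invariance of $\langle\,,\rangle$ and anti-symmetry of $Y_1$ then give $[x,Y_1x']=-Y_1[x,x']$. By the observation, $Y_1=0$.

Since $\nabla_Z$ preserves $V_1$, we now have $g((\nabla_ZY)X,X')=0$. Thus (33) vanishes, $Y_2$ annihilates $[\mathfrak g,\mathfrak g]=\mathfrak g$, and $Y=0$. In particular the non-zero tensor $A$ is not a Killing-Yano tensor, so $\nabla S\neq0$.

Finally, a locally defined covariantly constant symmetric tensor also commutes with the Ricci tensor, and so has the form $K_1\oplus K_2$. The off-diagonal blocks of its derivative along $V_1$ give

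$$\operatorname{ad}_xK_1=K_2\operatorname{ad}_x,\qquad\operatorname{ad}_xK_2=K_1\operatorname{ad}_x.$$

By the observation $K_1=K_2$, and by Schur's lemma this is a multiple of the identity. The metric is therefore locally irreducible. This proves D.

## 8 Conclusion

For four-dimensional Einstein spaces outside the exceptions in A, the correspondence between Killing-Yano tensors and extra supersymmetries holds without the superinvariance hypothesis. This covers Kerr, its cosmological and NUT generalizations with $C\neq0$ in Lorentzian signature, and every vacuum space-time of Petrov type I, II, III or D. No isometries or boundary conditions are needed. Results B and C give corresponding statements in higher dimensions.

The field equations are essential. An arbitrarily small deformation of the nearly Kähler metric on $G\times G$ destroys all Killing-Yano tensors, while the extra supersymmetry survives. The brackets of its charge with $Q$ and with itself contain the Killing tensors $S$ and $g|_{V_1}+s^2g|_{V_2}$.

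We have treated only charges of the form (3). We have not classified the non-standard supersymmetries of pp-waves and half-flat spaces, nor those of non-compact Einstein spaces with $D\ge5$ on which $\chi$ vanishes identically.
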